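# Matroid components with a linear number of rank queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aprile and Ronco showed that computing the connected components of an $n$-element matroid takes $\Theta(n\log n)$ independence queries, and asked for the complexity with a rank oracle. We give a zero-error algorithm using $O(n)$ expected rank queries, which is optimal, and a deterministic algorithm using $O(n\log\log n)$ rank queries. We also improve their bounds in the independence model. There, $n\log_2 k+O(n)$ queries suffice, where $k$ is the minimum of the rank, the corank, and one plus the size of a longest chain of nonempty proper cyclic flats. The leading constant is optimal.

## 1. Introduction

Let $M$ be a matroid of rank $r$ on a set $E$ of $n\ge2$ elements. Let $h$ be the largest number of members in a chain of nonempty proper cyclic flats of $M$. Logarithms are to base 2. We count only oracle queries.

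### Previous results

The classical algorithms of Cunningham and Krogdahl [7, 9] use $O(n^2)$ independence queries. Aprile and Ronco [2] proved the following bounds for independence queries.

- The components can be found deterministically with $n\log r+O(n)$ queries.
- Finding them requires $\frac12 n\log n-O(n)$ queries, even with bounded error.
- Connectedness can be decided with $O(n(h+1))$ queries and requires $\Omega(n)$.

They left the rank-query complexity of both problems open. To our knowledge, the best upper bound with a rank oracle was also $O(n\log n)$.

This was so even for partition matroids. Chakrabarty and Liao [5] learn a partition matroid with unit capacities using $O(n)$ rank queries. For $c$ parts with general capacities, they use $O(n+c\log r)$ rank queries or $O(n\log c)$ independence queries, and they ask whether $O(n)$ rank queries suffice.

Randomized $O(n)$-query algorithms are known for the components of graphs and hypergraphs with a cut oracle [1, 6, 10]. Applied to matroids, the hypergraph algorithm needs an oracle that counts the circuits crossing a cut, so it gives no such bound for rank queries.

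### New results

**Theorem 1.** There is a zero-error randomized algorithm that finds the components of any matroid with $O(n)$ rank queries in expectation. This is optimal, even for deciding connectedness with bounded error.

In a partition matroid with capacities $1\le r_i<|P_i|$, the parts $P_i$ are the components and the capacities are their ranks. Theorem 1 therefore answers the question of [5] affirmatively for randomized algorithms.

**Theorem 2.** There is a deterministic algorithm that finds the components of any matroid with $O(n\log\log n)$ rank queries.

**Theorem 3.** Suppose $0<r<n$, and put $k=\min\{h+1,\,r,\,n-r\}$.

1. A deterministic algorithm, which is not given $r$ or $h$, finds the components with $n\log k+O(n)$ independence queries.
2. For all $n,r,h$, finding the components of rank-$r$ matroids with chain parameter at most $h$ requires $n\log\min\{k,n/\log n\}-O(n)$ independence queries in the worst case, even with error probability $1/3$.

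Theorem 3 strengthens both upper bounds of [2]. In particular, it replaces the factor $h$ by $\log h$ and returns all the components. Its two bounds differ by $O(n)$ whenever $k\le n/\log n$. Over all matroids, they show that the complexity is $(1+o(1))\,n\log n$, closing the factor-two gap in [2].

We do not settle whether deciding connectedness needs superlinearly many independence queries, or whether the factor $\log\log n$ in Theorem 2 is necessary.

### Method

Aprile and Ronco merge two known pieces of a component by one binary search. We run many searches together using coin weighing, as in [1, 5, 6, 10]. The obstacle is that rank is not additive.

The randomized algorithm filters out the elements that would destroy additivity. It then uses the geometric sampling and bitwise decoding familiar from $\ell_0$-sampling. The deterministic algorithm turns each large failure of additivity into a much smaller instance of the same problem. Its bottom-up joining, with separate small and large cases, adapts an idea of [5].

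## 2. Preliminaries

We use these standard facts [11].

- Two distinct elements lie in the same component if and only if some circuit contains both.
- A matroid and its dual have the same components.
- Elements in the same component of a minor of $M$ lie in the same component of $M$.
- A rank query to any minor of $M$ or $M^*$ costs $O(1)$ rank queries to $M$. A minor of a minor is a minor, so this constant does not grow under recursion.

Write $r_N$ for the rank function of a matroid $N$. A set is **trivial** in $N$ if it contains no circuit of size at least two. The rank of a trivial set is its number of non-loops.

Fix a basis $B$ of $N$. The *fundamental graph* joins $y\notin B$ to $b\in B$ when $B-b+y$ is a basis. Write $\Gamma(y)$ for the neighbourhood of $y$, so that $\Gamma(y)+y$ is its fundamental circuit. Krogdahl's theorem [9] says that this graph has the same components as $N$. The dual matroid, with the complementary basis, has the same fundamental graph.

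For $A\subseteq B$, put $N_A=N/(B\setminus A)$.

**Lemma 4.** Let $Y$ be a set of elements outside $B$.

1. An element $y\in Y$ is a non-loop of $N_A$ if and only if $\Gamma(y)\cap A\ne\emptyset$.
2. If the sets $\Gamma(y)\cap A$, for $y\in Y$, are pairwise disjoint, then $Y$ is trivial in $N_A$.

*Proof.* The set $A$ is a basis of $N_A$, and $A-b+y$ is a basis of $N_A$ exactly when $B-b+y$ is a basis of $N$. Thus $y$ has neighbourhood $\Gamma(y)\cap A$ in $N_A$, which gives (1). For (2), Krogdahl's theorem places the elements of $Y$ in different components of $N_A|(A\cup Y)$. ∎

In particular, $r_{N_A}(Y)>0$ exactly when an edge joins $Y$ to $A$. Applying this twice, we can decide with $O(1)$ queries whether an edge joins any two disjoint sets. Call this an **edge test**.

We also use Bshouty's coin-weighing theorem [4], quoted in [5]. An unknown vector in $\{0,1\}^p$ with $d\ge1$ ones can be recovered deterministically with
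$$O\!\left(\frac{d\log(2p/d)}{\log(2d)}\right)$$
subset-sum queries. One initial query determines $d$. Consequently, for any $b\ge p$, the cost is both
$$O(d+\sqrt b)\qquad\text{and}\qquad O\!\left(\frac{p}{\log(2b)}+\sqrt b\right).\tag{1}$$
Indeed, if $d\le\sqrt b$, the cost is $O(\sqrt b)$. Otherwise $\log(2d)\ge\frac12\log(2b)$, and the numerator is at most both $d\log(2b)$ and $2p$.

## 3. Reduction to attachment

All our algorithms maintain a partition of $E$ into **classes**, initially singletons. Two classes are merged only when they are known to lie in the same component.

An **attachment instance** consists of $N\in\{M,M^*\}$, a basis $B$ of $N$, and:

- a set $Y\subseteq E\setminus B$ of $m\ge1$ **rows**, lying in distinct classes;
- a family $V$ of at most $2m$ disjoint subsets of $B$, called **columns**, each contained in a class that contains no row.

A row is *adjacent* to a column if it has a neighbour in it. We require every row to be adjacent to some column. Adjacent rows and columns lie in the same component.

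**Lemma 5.** Suppose that, on every attachment instance, we can reduce the number of classes by at least $m/25$ in expectation, using $O(m\phi(n))$ expected rank queries, where $\phi\ge1$. Then the components can be found with zero error and $O(n\phi(n))$ expected rank queries. The reduction is deterministic.

*Proof.* Find a basis $B$ of $M$ greedily. Initially all classes are *open*. Repeat the following phase while an open class exists, and let $p$ be the number of open classes at its start.

Test each open class for an edge to its complement. A class with no such edge is a component, and we close it. Suppose $p'>0$ classes remain open. Each has an edge to another open class.

Greedily choose a maximal family of pairwise nonadjacent open classes, using one edge test per class. This divides the open classes into two sides, chosen and unchosen. Every open class has a neighbour on the opposite side.

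In each class $K$ on the larger side, use binary search to find an element with a neighbour on the opposite side. This costs $O(\log(2|K|))$ queries. After dualizing if necessary, at least half of these representatives lie outside the basis. Take those as rows. As columns, take the nonempty intersections of the basis with the classes on the smaller side.

There are $m\ge p'/4$ rows and at most $p'/2\le2m$ columns. Run the attachment algorithm on this instance.

At most $0.99p$ classes remain open in expectation. Also,
$$\sum_{K\text{ open}}\log(2|K|)=O\Big(\sum_{K\text{ open}}\sqrt{|K|}\Big)=O(\sqrt{np}),$$
so the phase has expected cost $O(\phi(n)\sqrt{np})$. By Jensen's inequality, phase $i$ has expected cost $O(n\phi(n)\,0.99^{i/2})$. Summing over $i$ proves the lemma. ∎

## 4. Randomized attachment: proof of Theorem 1

### 4.1 Testing a batch

Let $Q$ be a set of at most $s$ rows, and let $R$ be a set of columns with union $A$. The routine $\mathrm{Test}(Q,R)$ finds the rows of $Q$ adjacent to a column of $R$.

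It runs coin weighing as though $r_{N_A}$ were a subset-sum oracle on $Q$, stopping if the answers are inconsistent or the guaranteed query bound is exceeded. It accepts a proposed answer $Q'$ only if
$$r_{N_A}(Q')=|Q'|\qquad\text{and}\qquad r_{N_A}(Q\setminus Q')=0.$$
If no answer is accepted, it tests each row separately.

By Lemma 4, the routine is always correct, and it always costs $O(s)$. If no column of $R$ is adjacent to two rows of $Q$, its cost satisfies (1) with $b=s$.

### 4.2 The algorithm

Order the columns. Let $f(y)$ be the first column adjacent to row $y$. Binary search evaluates $f(y)$ with $O(\log(2m))$ queries. For the analysis, define the probability distribution $\nu(v)=|f^{-1}(v)|/m$ on columns.

Set $\varepsilon=10^{-3}$ and $\tau=\lceil\log m\rceil$. For $0\le t\le\tau$, put
$$\ell_t=\lfloor\varepsilon2^{t/2}\rfloor,\qquad s_t=\lceil2^{t/8}\rceil,\qquad w_t(v)=\frac{2^t}{m}+2^{3t/4}\nu(v).$$
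Then $s_t\le m$, and
$$\sum_v w_t(v)\le3\cdot2^t,\qquad w_{t+1}(v)\le2w_t(v),\qquad w_\tau(v)\ge1.\tag{2}$$

Start with $I_0=Y$ and $J_{-1}=V$. Stage $t=0,\dots,\tau$ has four steps, all using fresh randomness.

1. **Filter.** Draw $\ell_t$ independent uniform rows from $Y$. Those that belong to $I_t$ become *filter rows*. Let $J_t$ consist of the columns of $J_{t-1}$ adjacent to no filter row. We do not list $J_t$: membership can be decided by one edge test against all filter rows so far.

2. **Sample.** Independently take a Poisson number of copies of each column, with mean $2^t/m$. For each $y\in Y$, also take a Poisson number of copies of $f(y)$, with mean $2^{3t/4}/m$. Evaluate $f(y)$ only if this number is positive. The total multiplicities of the columns are independent Poisson variables with means $w_t(v)$. Compute the set $R_t$ of sampled columns that lie in $J_t$.

3. **Detect.** Cut a uniformly random ordering of $Y$ into $\lceil m/s_t\rceil$ batches of size at most $s_t$. Run $\mathrm{Test}(Q\cap I_t,R_t)$ for each batch $Q$. Let $H_t$ be the set of rows found, and put $I_{t+1}=I_t\setminus H_t$.

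4. **Decode.** Skip this step if $|R_t|>4^t/\varepsilon$. Otherwise, give the columns of $R_t$ distinct labels of $2t+10$ bits. For each bit position and each batch $Q$, run Test on $Q\cap H_t$ and the columns whose label has a 1 there. This gives each row of $H_t$ a bit string. If the string labels a column, and an edge test confirms adjacency, merge the classes of that row and column.

The sets $I_t,J_t,R_t,H_t$ do not depend on the batches, because Test is always correct. Also $J_0=V$, since $\ell_0=0$.

### 4.3 The effect of filtering

Define
$$\delta_t(v)=\frac{|\{y\in I_t:y\text{ is adjacent to }v\}|}{m},\qquad \mu_t(y)=\sum_{\substack{v\in J_t\\ v\text{ adjacent to }y}}w_t(v).$$
Given the history before the sampling step, a row $y\in I_t$ remains in $I_{t+1}$ with probability $e^{-\mu_t(y)}$. Since $\mu e^{-\mu}\le1$,
$$\mathbb E\sum_{v\in J_t}w_t(v)\delta_{t+1}(v)=\frac1m\,\mathbb E\sum_{y\in I_{t+1}}\mu_t(y)\le1.\tag{3}$$
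This has two consequences.

**Little $\nu$-mass is discarded.** Given the history through stage $t$, a column $v\in J_t$ is discarded by the next filter with probability at most $\ell_{t+1}\delta_{t+1}(v)$. Since $\nu(v)\le2^{-3t/4}w_t(v)$, inequality (3) gives
$$\mathbb E\,\nu(V\setminus J_\tau)\le\sum_{t\ge0}\varepsilon\,2^{(t+1)/2}\,2^{-3t/4}\le9\varepsilon.\tag{4}$$

**Few batches have collisions.** Two rows of $I_t$ *collide* if they are adjacent to a common column of $R_t$. A batch is *bad* if it contains a colliding pair. There are no bad batches at stage 0, since $s_0=1$.

Let $t\ge1$. Given the history through stage $t-1$, a column $v\in J_{t-1}$ belongs to $R_t$ with probability at most $(1-\delta_t(v))^{\ell_t}w_t(v)$. For $0\le\delta\le1$ we have $\delta(1-\delta)^\ell\le1/(\ell+1)$. By (2) and (3), the expected number of colliding pairs is therefore at most
$$m^2\,\mathbb E\sum_{v\in J_{t-1}}w_t(v)\,\delta_t(v)^2(1-\delta_t(v))^{\ell_t}\le\frac{2m^2}{\ell_t+1}=O(m^22^{-t/2}).$$
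A fixed pair shares a batch with probability at most $s_t/m$. Hence
$$\mathbb E[\text{number of bad batches at stage }t]=O(ms_t2^{-t/2}).\tag{5}$$

### 4.4 The number of queries

Filtering makes no queries. Sampling at stage $t$ costs $O(2^t+2^{3t/4}\log(2m))$ in expectation.

There are at most $2m/s_t$ batches. On batches that are not bad, detection costs $O(|H_t|+m/\sqrt{s_t})$ in total, by the first bound in (1). By the second bound, decoding these batches costs
$$O\!\left((t+1)\Big(\frac{|H_t|}{\log(2s_t)}+\frac{m}{\sqrt{s_t}}\Big)\right)=O\big(|H_t|+(t+1)m2^{-t/16}\big).$$
The confirming edge tests cost $O(|H_t|)$.

Each bad batch costs $O((t+1)s_t)$. By (5), the expected total for bad batches is $O((t+1)m2^{-t/4})$.

The sets $H_t$ are disjoint and $2^\tau\le2m$. Summing over all stages gives $O(m)$ expected queries.

### 4.5 The number of merges

Fix a row $y$ and write $\mu_t=\mu_t(y)$. Since the sets $J_t$ decrease, (2) gives $\mu_0\le3$ and $\mu_{t+1}\le2\mu_t$.

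Call $y$ *lucky at stage $t$* if $y\in I_t$ and the columns of $J_t$ adjacent to $y$ have total sampled multiplicity exactly one. This happens at no more than one stage. Let $\mathcal A_t$ be the event that $y\in I_t$ and $\mu_t\le3$. Both $\mathcal A_t$ and $\mu_t$ are determined before the sampling step of stage $t$. Put
$$\Sigma=\sum_{t=0}^\tau\mathbb E[\mu_t\mathbf 1_{\mathcal A_t}].$$
On $\mathcal A_t$, the conditional probability of being lucky at stage $t$ is $\mu_te^{-\mu_t}\ge e^{-3}\mu_t$. Thus
$$\Pr[y\text{ is lucky at some stage}]\ge e^{-3}\Sigma.\tag{6}$$

Suppose $f(y)\in J_\tau$. Then $\mu_\tau\ge1$, so there is a first stage $t$ at which $\mu_t\ge1$ or $y\in H_t$. At that stage $y\in I_t$. Also $\mu_t\le3$, because either $t=0$ or $\mu_{t-1}<1$. Hence the event
$$\mathcal A_t\cap\{\mu_t\ge1\text{ or }y\in H_t\}$$
occurs for some $t$.

For a fixed $t$, the probability of this event, given the history before sampling, is at most $\mu_t\mathbf 1_{\mathcal A_t}$. This is immediate if $\mu_t\ge1$, and otherwise follows from $1-e^{-\mu_t}\le\mu_t$. A union bound gives
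$$\Pr[f(y)\in J_\tau]\le\Sigma.\tag{7}$$

Summing (6) and (7) over rows and using (4), the expected number of lucky rows is at least $e^{-3}(1-9\varepsilon)m$.

By (2) and Markov's inequality, the probability that any decoding step is skipped is at most $\sum_t3\varepsilon2^{-t}\le6\varepsilon$. If none is skipped, every lucky row receives the label of its unique adjacent column in $R_t$ and is merged. Each such merge reduces the number of classes, because the row's class took part in no earlier merge of this instance. The expected reduction is therefore at least
$$\big(e^{-3}(1-9\varepsilon)-6\varepsilon\big)m\ge m/25.$$
Lemma 5 now gives the upper bound in Theorem 1.

### 4.6 Optimality

The construction in [2] also works for rank queries. Let $M_e$ be obtained from the connected matroid $U_{1,n}$ by making $e$ a loop. Then $M_e$ is disconnected, and the two rank functions differ only at $\{e\}$.

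Run an algorithm with error at most $1/3$ on both matroids, using the same random bits. With probability at least $1/3$ both runs are correct, in which case the run on $U_{1,n}$ queries $\{e\}$. Summing over $e$, the algorithm makes at least $n/3$ expected queries on $U_{1,n}$. ∎

## 5. Deterministic attachment: proof of Theorem 2

Mark the rows of the attachment instance as **active**, and all other elements as inactive. To **retire** an active element $x$ *into* $z$ means to merge their classes and make $x$ inactive. We do this only when $x$ and $z$ lie in the same component but in different classes.

Each retirement reduces the number of classes by one. Each class always has at most one active element. We will retire all $m$ rows.

### 5.1 Three subroutines

In this subsection, $N$ is any minor of $M$ or $M^*$. For disjoint sets $S,T$, put
$$\lambda_N(S,T)=r_N(S)+r_N(T)-r_N(S\cup T).$$
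By submodularity, this is nonnegative and nondecreasing in each argument. It is zero exactly when no circuit in $S\cup T$ meets both sets. In particular, if $S$ and $T$ are trivial and $\lambda_N(S,T)=0$, then $S\cup T$ is trivial.

**Lemma 6.** If $\lambda_N(S,T)>0$, then $O(\log|S\cup T|)$ queries find $x\in S$ and $z\in T$ that lie in a common circuit contained in $S\cup T$.

*Proof.* Order both sets. By binary search, find the shortest prefix $S'+x$ of $S$ with $\lambda_N(S'+x,T)>0$. Then find the shortest prefix $T'+z$ of $T$ with $\lambda_N(S'+x,T'+z)>0$.

Some circuit in the union of these prefixes meets both. It contains $x$, since $\lambda_N(S',T)=0$. It contains $z$, since $\lambda_N(S'+x,T')=0$. ∎

**Lemma 7.** Let $Q$ be a set of at most $g$ active elements of $N$, where $g\ge2$. We can retire some non-loops of $Q$ into other active elements of $Q$, so that the surviving set is trivial and spans $Q$. The cost is $O(\log g)$, plus $O(\log g)$ per retirement.

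*Proof.* Give the elements distinct labels of $\lceil\log g\rceil$ bits. For each bit position in turn, split the survivors into $S,T$ according to that bit. While $\lambda_N(S,T)>0$, apply Lemma 6, retire $x$ into $z$, and remove $x$ from $S$.

Each removed element is a non-loop spanned by the other survivors. By monotonicity, every earlier split keeps $\lambda_N=0$. At the end, all elements of any circuit among the survivors have the same label, so the surviving set is trivial. ∎

**Lemma 8.** Let $S,T$ be disjoint, with $S$ active and trivial in $N$. Put $\lambda=\lambda_N(S,T)$, and let $g\ge2$. We can find a set $W\subseteq S$ of exactly $\lambda$ non-loops such that
$$(S\setminus W)\cup T\text{ spans }S,\qquad\lambda_N(S\setminus W,T)=0.$$
The only retirements are of elements of $W$ into active elements of $S$. The cost is $O(\lambda+\lceil|S|/g\rceil\sqrt g)$, plus $O(\log g)$ per retirement.

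*Proof.* Split $S$ into $\lceil|S|/g\rceil$ blocks $S_1,S_2,\dots$ of size at most $g$. Put
$$N_i=N/(T\cup S_1\cup\dots\cup S_{i-1}).$$
Apply Lemma 7 to $S_i$ in $N_i$, and let $S_i'$ be the surviving set.

The set $S_i'$ is trivial in both $N$ and $N_i$. On its subsets, $r_N-r_{N_i}$ therefore counts the elements that are non-loops of $N$ but loops of $N_i$. Find these elements by coin weighing. Let $W_i$ consist of them and of $S_i\setminus S_i'$.

All elements of $W_i$ are non-loops of $N$, and $S_i\setminus W_i$ spans $S_i$ in $N_i$. Moreover,
$$|W_i|=r_N(S_i')-r_{N_i}(S_i')+|S_i\setminus S_i'|=r_N(S_i)-r_{N_i}(S_i).$$
Put $W=\bigcup_iW_i$. Since $S$ is trivial, summing gives $|W|=r_N(S)-r_{N/T}(S)=\lambda$.

By induction over the blocks, $(S\setminus W)\cup T$ spans $S$. Also $r_N(S\setminus W)=r_N(S)-\lambda$, so $\lambda_N(S\setminus W,T)=0$. The cost follows from Lemma 7 and the first bound in (1). ∎

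### 5.2 The recursion

**Proposition 9.** There are absolute constants $a,C$ with the following property. Let $N$ be a minor of $M$ or $M^*$ with a known basis $B$, and let $Y$ be a set of active elements of $N$ outside $B$. Suppose we are given at most $2^J$ disjoint columns in $B$, where $J\ge1$, such that:

- every element of $Y$ is adjacent to a column in the fundamental graph of $N$;
- each column lies in a class containing no element of $Y$.

Then we can deterministically retire all elements of $Y$, and no others, using at most
$$a2^J+C|Y|\log(2J)$$
rank queries to $M$.

*Proof.* We use induction on $J$, and call the elements of $Y$ rows. Since only rows are retired, the class of a column never acquires an active row.

**The search tree.** Repeatedly halve the family of columns. This gives a binary tree with heights $J,J-1,\dots,1$, in which a node of height $j$ holds at most $2^j$ columns. All rows start at the root. Every row arriving at a node will be adjacent to one of its columns.

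At height 1, test each row against the at most two columns and retire it into an element of an adjacent column.

At height $j\ge2$, let $A$ be the union of the columns in the first child, and put
$$L=N_A,\qquad b=2^{\lfloor j/2\rfloor},\qquad g=j^6.$$
Divide the arriving rows into batches of size $b$, with at most one smaller batch.

We *clean* each batch as described below, retiring rows until the survivors are trivial in $L$. Coin weighing then identifies the surviving non-loops. Send them to the first child, and send the surviving loops to the second. By Lemma 4, each row is adjacent to a column of the child it enters.

**Cleaning a batch $Q$.** Recursively halve $Q$ until the pieces have size at most $g$. Apply Lemma 7 to each piece in $L$. Then join the pieces in the reverse order of splitting.

Consider a set $P$ that was split, so $|P|>g$. Let $S,T$ be the survivors in its two halves. Both are trivial in $L$. Compute $\lambda=\lambda_L(S,T)$. We must make the survivors in $S\cup T$ trivial.

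*Small join: $\lambda\le|P|/j^3$.* Repeatedly apply Lemma 6, retire $x$ into $z$, and remove $x$ from $S$. Each removal lowers $r_L(S)$ by one and leaves $r_L(S\cup T)$ unchanged. After $\lambda$ removals the union is trivial. The cost is $O(1+j\lambda)=O(|P|/j^2)$.

*Large join: $\lambda>|P|/j^3$.* There are three steps.

1. Apply Lemma 8 to $(L,S,T)$, obtaining $W\subseteq S$. Put $L_1=L/(S\setminus W)$.

   Since $\lambda_L(S\setminus W,T)=0$, we have $L_1|T=L|T$, so $T$ is trivial in $L_1$. Since $S$ is trivial in $L$, the set $W$ is independent in $L_1$. Finally, $T$ spans $W$ in $L_1$. Hence $\lambda_{L_1}(T,W)=|W|=\lambda$.

2. Apply Lemma 8 to $(L_1,T,W)$, obtaining $Z\subseteq T$ with $|Z|=\lambda$. Put
   $$L_2=\big(L_1/(T\setminus Z)\big)\,\big|\,(W\cup Z).$$
   The set $Z$ is independent in $L_2$, because $T$ is trivial in $L_1$. It also spans $W$, so it is a basis of $L_2$. Since $\lambda_{L_1}(T\setminus Z,W)=0$, the set $W$ remains independent in $L_2$. Every element of $W$ therefore has a neighbour in $Z$.

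3. Apply the induction hypothesis to $L_2$, with the active elements of $W$ as rows and the singletons of $Z$ as columns.

   Each element of $Z$ lies in a class whose unique active element belongs to $T$, so the condition on classes holds. We use height $J'=\max\{1,\lceil\log\lambda\rceil\}$. Since $1\le\lambda\le b$,
   $$J'\le j/2<J,\qquad 2^{J'}\le2\lambda.\tag{8}$$

All of $W$ has now been retired. The survivors lie in $(S\setminus W)\cup T$, which is trivial in $L$. This completes the algorithm and proves its correctness.

**Routine costs.** At a node of height $j\ge2$, first count everything except the large joins and the per-retirement costs of Lemma 7. For a batch $Q$:

- There are at most $1+2|Q|/g$ initial pieces, each costing $O(\log j)$.
- There are at most $j$ levels of joins, and the sets $P$ on one level are disjoint. The small joins therefore cost $O(|Q|/j)$.
- The final coin weighing costs $O(|Q|/j+2^{j/4})$, by (1).

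The total is $O(|Q|/j+2^{j/4})$, which is $O(|Q|/j)$ for a full batch. So the routine cost of the node is $O(1/j)$ per arriving row, plus $O(2^{j/4})$. The same bound holds at height 1.

The additive terms sum to
$$O\Big(\sum_{j=1}^J2^{J-j}2^{j/4}\Big)\le a2^J$$
for an absolute constant $a$ that does not depend on $C$.

**The remaining costs.** In a large join,
$$\lceil|P|/g\rceil\sqrt g\le2|P|/j^3<2\lambda.$$
The two applications of Lemma 8 thus cost $O(\lambda)$, plus $O(\log j)$ per retirement. By (8), the recursive call costs at most $2a\lambda$, plus $C\log j$ per row that it retires. Charge the terms proportional to $\lambda$ to the $\lambda$ elements of $W$, all of which are retired during this join.

Consequently there is an absolute constant $a_1$, independent of $C$, such that the following charges cover all costs other than $a2^J$, provided $C\ge a_1$:

- a row pays $a_1/i$ at each node of height $i$ that it visits;
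- a row retired while a node of height $j$ is processed pays a further $a_1+C\log j$.

Choose $C=2a_1$. A row retired at height $j$ pays at most
$$a_1\sum_{i=j}^J\frac1i+a_1+C\log j\le2a_1+a_1\log(J/j)+C\log j\le C\log(2J).$$
This completes the induction. ∎

Apply Proposition 9 to an attachment instance with $J=\lceil\log(2m)\rceil$. It reduces the number of classes by $m$, using $O(m\log\log(4m))$ queries. Lemma 5 proves Theorem 2. ∎

## 6. Independence queries: proof of Theorem 3

### 6.1 The upper bound

Find a basis $B$ with $n$ queries. For $y\notin B$ and $A\subseteq B$, the set $(B\setminus A)+y$ is independent exactly when $\Gamma(y)\cap A\ne\emptyset$. So one independence query tests whether $y$ has a neighbour in $A$. The algorithm makes two passes.

**First pass.** Start with $U=B$. For each $y\notin B$, test whether $y$ has a neighbour in $U$. If it does, call $y$ a *leader* and find its *block* $\Gamma(y)\cap U$, as described below. Merge the block with $y$ and remove it from $U$.

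Let $y_1,\dots,y_t$ be the leaders. If $t=0$, the fundamental graph has no edges and we are done. Otherwise, the blocks are nonempty and disjoint, so $t\le\min\{r,n-r\}$.

As in [2], consider
$$F_i=\mathrm{cl}\Big(\bigcup_{j\le i}\big(\Gamma(y_j)+y_j\big)\Big).$$
The closure of a union of circuits is a cyclic flat. The rank of $F_i$ is $|\bigcup_{j\le i}\Gamma(y_j)|$, which is positive and strictly increasing in $i$. Thus $F_1,\dots,F_{t-1}$ is a chain of nonempty proper cyclic flats. It follows that $t\le k$.

**Finding the blocks.** We use a doubling-and-halving rule from competitive group testing (compare [3, 8]). Keep an integer $\alpha\ge0$, initially zero, and never reset it between leaders.

For each leader $y$, make a list of the elements of $U$. While the list is nonempty, test $y$ against its first $2^\alpha$ elements, or against the whole list if it is shorter.

- If the test is negative, remove the tested elements from the list. If there were exactly $2^\alpha$ of them, increase $\alpha$ by one.
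- If the test is positive, find one neighbour by binary search, using at most $\alpha$ further queries. Move it from the list to the block. Decrease $\alpha$ by one if it is positive.

Over all leaders there are $D\le r$ positive tests. Let $\alpha_1,\dots,\alpha_D$ be their exponents. At most $rt$ list entries are removed altogether.

Each decrease from $\alpha$ to $\alpha-1$ can be matched with a distinct earlier increase from $\alpha-1$ to $\alpha$, which removed $2^{\alpha-1}$ entries. A positive test with exponent zero itself removes one entry. Hence $\sum_i2^{\alpha_i}\le2rt$. By concavity,
$$\sum_i\alpha_i\le D\log(2rt/D)\le r\log t+2r.$$

The exponent never exceeds $\log(2r)$, so at most $D+\log(2r)$ negative tests increase it. Any other negative test exhausts a list, so there are at most $t$ of those. The first pass therefore costs $r\log t+O(n)$.

**Second pass.** Every basis element with a neighbour now belongs to a block. For each $y\notin B$, repeatedly test $y$ against the union of the blocks outside its current class. If the test is positive, find an adjacent block by binary search over the blocks, and merge it with $y$. If it is negative, move to the next $y$.

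Each merge joins two classes that both contain an element outside $B$, so there are fewer than $n-r$ merges. This pass costs at most $(n-r)(2+\lceil\log t\rceil)$.

At the end, every edge of the fundamental graph lies within a class, so the classes are the components. The total cost is at most
$$n\log t+O(n)\le n\log k+O(n).$$

### 6.2 The lower bound

We apply the counting argument of [2, 5] to a suitable family. Put $j=\min\{k,\lfloor n/\log n\rfloor\}$, so $1\le j\le n/2$. Fix $j$ disjoint pairs in $E$, and assign each remaining element to one of them. This produces $j^{n-2j}$ distinct partitions $P_1,\dots,P_j$, with all parts of size at least two.

Since $j\le r\le n-j$, for each partition we can choose integers $1\le r_i\le|P_i|-1$ summing to $r$. Take the direct sum of the uniform matroids of rank $r_i$ on the sets $P_i$. It has rank $r$, and its components are the parts. Its cyclic flats are the unions of parts, so its chain parameter is $j-1\le h$.

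For each fixed choice of random bits, an algorithm making at most $q$ independence queries has at most $2^q$ possible outputs. It is therefore correct on at most $2^q$ of these matroids. Averaging over the random bits gives $2^q\ge\frac23j^{n-2j}$. Since $j\log j\le n$,
$$q\ge n\log j-2n-1\ge n\log\min\{k,n/\log n\}-O(n).\qquad∎$$

## References

1. S. Apers, Y. Efron, P. Gawrychowski, T. Lee, S. Mukhopadhyay, D. Nanongkai. Cut query algorithms with star contraction. FOCS 2022.
2. M. Aprile, R. Ronco. Matroid connectedness and component decomposition: breaking the quadratic barrier. arXiv:2611.23624, 2026.
3. A. Bar-Noy, F. K. Hwang, I. Kessler, S. Kutten. A new competitive algorithm for group testing. *Discrete Applied Mathematics*, 1994.
4. N. H. Bshouty. Optimal algorithms for the coin weighing problem with a spring scale. COLT 2009.
5. D. Chakrabarty, H. Liao. Learning partitions using rank queries. arXiv:2409.13092, 2024.
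6. D. Chakrabarty, H. Liao. Query complexity of hypergraph connectivity and learnability using CUT oracles. arXiv:2607.01216, 2026.
7. W. H. Cunningham. *A combinatorial decomposition theory*. PhD thesis, University of Waterloo, 1973.
8. D.-Z. Du, F. K. Hwang. *Combinatorial Group Testing and Its Applications*, 2nd ed. World Scientific, 2000.
9. S. Krogdahl. The dependence graph for bases in matroids. *Discrete Mathematics*, 1977.
10. H. Liao, D. Chakrabarty. Learning spanning forests optimally using CUT queries in weighted undirected graphs. arXiv:2306.10182, 2023.
11. J. Oxley. *Matroid Theory*, 2nd ed. Oxford University Press, 2011.
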